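\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\kd}{K_{\Delta}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\begin{document}
\title{On the Feynman path integral along broken lines for semiconvex potentials: convergence and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
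\maketitle

\begin{abstract}
We prove that the time-slicing Feynman path integral, with the exact action along broken lines, converges in $L^2$ for a class of semiconvex potentials that may be anisotropic, non-confining and of exponential growth. Time-dependent electromagnetic fields are allowed. For a homogeneous polynomial potential of degree at least three, the path integral converges if and only if the potential is convex. We also show that Ichinose's theorem on polynomially growing potentials fails for some of the magnetic fields it admits. For his polynomial model, the stability estimate holds exactly when the magnetic field is source-free, while convergence along quasi-uniform partitions always holds.
\end{abstract}

\section{Introduction}
Fix $T>0$ and a real electromagnetic potential $(V(t,x),A(t,x))$ on $[0,T]\times\bR^d$, with fields
\begin{equation}\label{1.1}
E=-\partial_tA-\partial_xV,\qquad B_{jk}=\partial_{x_j}A_k-\partial_{x_k}A_j .
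\end{equation}
We normalize the mass and the charge to $1$ and let $0<\hbar\le1$. The Lagrangian $|\dot x|^2/2+\dot x\cdot A-V$ corresponds to the Schr\"odinger equation
\begin{equation}\label{1.2}
i\hbar\,\partial_tu=H(t)u:=\tfrac12(-i\hbar\partial_x-A)^2u+Vu,
\end{equation}
which is understood in the sense of distributions. Feynman \cite{F} proposed to solve \eqref{1.2} by integrating $e^{iS/\hbar}$, where $S$ is the action, over paths. We take the paths to be broken lines and compute $S$ exactly. We ask for which potentials the resulting integrals converge in $L^2=L^2(\bR^d)$.

For potentials of at most quadratic growth, convergence along broken lines was proved by Ichinose \cite{I97,I99}; see also Kumano-go \cite{Ku}. Piecewise classical paths are treated in \cite{Fu,Ni}. For faster growth, Nelson \cite{Ne} used the Trotter formula, in which the action is replaced by a Riemann sum. Daubechies and Klauder \cite{DK} and Albeverio and Mazzucchi \cite{AM} gave weak constructions based on the Wiener measure.

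The closest earlier work is Ichinose's paper \cite{I20}, whose method is extended to weighted path integrals in \cite{I23}. We quote \cite{I20} with the numbering of its arXiv version. Its main result, Theorem 2.1, asserts stability and $L^2$ convergence when $V$ grows like $|x|^{2M_*+2}$ and all eigenvalues of the symmetric part of $-\partial_xE$ grow at the same rate $|x|^{2M_*}$. The magnetic field is subject to one of two alternative hypotheses, (2.10)--(2.11) or (2.12)--(2.13) of that paper. The model example is
\begin{equation}\label{1.3}
V=V_0(x)+\sum_{|\alpha|\le2l+1}a_\alpha(t)x^\alpha,\qquad
A=\sum_{|\alpha|\le l}b_\alpha(t)x^\alpha,
\end{equation}
with $V_0=|x|^{2l+2}$ and real $C^1$ coefficients $a_\alpha$, $b_\alpha=(b_{1\alpha},\dots,b_{d\alpha})$.

This paper makes three contributions.

(1) We remove the confinement, the isotropy and the polynomial growth from the hypotheses. Theorem \ref{main} contains Theorem 2.1 of \cite{I20} under its first alternative. It also covers all convex forms, the Toda and Fermi--Pasta--Ulam chains, the Morse potential, and many-body systems with superquadratic interactions.

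(2) We show that convexity is a real obstruction. For $V=x_1^4+x_2^4+\lambda x_1^2x_2^2$, which is nonnegative for all $\lambda\ge-2$, the path integral converges exactly when $0\le\lambda\le6$. On the other hand, convexity without any control of higher derivatives does not give stability.

(3) Under its second alternative, Theorem 2.1 of \cite{I20} is false as stated. Convergence fails for $V=|x|^2$, $A=(0,\sin x_1)$. The stability estimate fails for $V=|x|^6$, $A=(0,x_1^2)$, which is of the form \eqref{1.3}. We determine when that estimate holds for \eqref{1.3}, and we prove convergence along quasi-uniform partitions for all of \eqref{1.3}.

The division of the proof into stability and consistency, and the reduction of $\cT^*\cT$ to a pseudo-differential operator, are those of \cite{I97,I20}. Here we make that reduction only on unit cubes where the mixed Hessian of the phase is bounded. On the other cubes the operator is small. The cubes are glued by almost orthogonality, as in Asada and Fujiwara \cite{AF}, and by the IMS localization formula \cite{CFKS}. In the last section we conjugate by an escape function, an idea familiar from Doi \cite{Do}. We use two standard results, for which see \cite[Chapter 4, Theorem 13.13 and Appendix C]{Z}.

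\medskip
\noindent{\sc Theorem 1.A} (Cotlar--Stein). {\it If bounded operators $X_j$ satisfy
\[
\sup_j\sum_k\|X_j^*X_k\|^{1/2}\le C,\qquad \sup_j\sum_k\|X_jX_k^*\|^{1/2}\le C,
\]
then $\sum X_j$ converges strongly and has norm at most $C$.}

\medskip
\noindent{\sc Theorem 1.B}. {\it Let $q\in C_0^\infty(\bR^{3d})$ and $0<h\le1$. The operator with kernel $(2\pi h)^{-d}\int e^{i(y-y')\cdot\xi/h}q(y,\xi,y')d\xi$ has $L^2$ norm at most $\sup|q(y,\xi,y)|+Ch$, where $C$ depends only on bounds for finitely many derivatives of $q$.}

\medskip
The results are stated in \S2 and illustrated in \S3. In \S4 we prove an estimate for oscillatory integral operators. Stability and consistency follow in \S5 and \S6, and Theorem \ref{main} in \S7. The negative results are proved in \S8, and the model \eqref{1.3} is treated in \S9.

\section{Main theorems}
We write $\jb x=(1+|x|^2)^{1/2}$ and $\Sym M=(M+{}^tM)/2$. The Hessian of $V$ is $V''$, and $\partial_xE$ is the matrix $(\partial_{x_k}E_j)_{j,k}$. The letter $e$ always denotes a unit vector of $\bR^d$. We call $V$ \emph{semiconvex} if $V''\ge-CI$. A \emph{form} is a real homogeneous polynomial. Throughout, $\partial_t^k\partial_x^\alpha V$ and $\partial_t^k\partial_x^\alpha A$ are continuous for $k\le1$ and all $\alpha$.

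For $0\le s<t\le T$ put $\rho=t-s$, $\tau(\theta)=s+\theta\rho$ and $q(\theta)=y+\theta(x-y)$. The action along the segment from $(s,y)$ to $(t,x)$ is
\begin{equation}\label{2.1}
S(t,s;x,y)=\frac{|x-y|^2}{2\rho}+\int_0^1\bigl\{(x-y)\cdot A-\rho V\bigr\}(\tau(\theta),q(\theta))\,d\theta .
\end{equation}
For continuous $f$ with compact support define
\[
\cC(t,s)f(x)=(2\pi i\hbar\rho)^{-d/2}\int e^{iS(t,s;x,y)/\hbar}f(y)\,dy .
\]
Its $L^2$ operator norm, possibly infinite, is $\|\cC(t,s)\|$. For time-independent potentials we write $\cC(\rho)$.

Let $\Delta$ be a partition $0=\tau_0<\dots<\tau_n=t$ with mesh $|\Delta|$, and let $\chi\in C_0^\infty(\bR^d)$ with $\chi(0)=1$. As in \cite[(2.1), (5.7)]{I20}, the integral over broken lines is
\begin{equation}\label{2.2}
\kd(t,0)f=\lim_{\epsilon\to0+}\cC(\tau_n,\tau_{n-1})\chi(\epsilon\cdot)\cdots\chi(\epsilon\cdot)\cC(\tau_1,\tau_0)f,\qquad f\in C_0^\infty .
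\end{equation}
We set $\kd(0,0)=I$. The scheme is \emph{stable} if there are $\rho^*>0$ and $K\ge0$ with
\begin{equation}\label{2.3}
\|\cC(t,s)\|\le e^{K(t-s)},\qquad 0<t-s\le\rho^* .
\end{equation}
It is \emph{convergent} if $\cC(t,s)$ is bounded for small $t-s$ and, for all $t$ and all $f\in L^2$, $\kd(t,0)f$ tends in $L^2$ to a limit of norm $\|f\|$ as $|\Delta|\to0$.

\medskip
\noindent{\bf Assumption 2.1.} There is a function $\Phi(t,x)\ge1$, as regular as $V$, such that
\[
|\partial_t\Phi|+|E+\partial_x\Phi|^2\le C\Phi .
\]

\noindent{\bf Assumption 2.2.} There are a constant $b$ and a convex polynomial $P(x)$, possibly zero, such that $G=bI-\Sym\partial_xE$ and $G_1=G-P''$ satisfy
\begin{gather}
G_1\ge I,\qquad |(e\cdot\partial_x)^k(G_1e\cdot e)|\le C_k\,G_1e\cdot e\quad(k\ge1),\label{2.4}\\
|\partial_x^\alpha E|\le C_\alpha\tr G\quad(|\alpha|\ge1).\label{2.5}
\end{gather}

\noindent{\bf Assumption 2.3.} All $\partial_x^\alpha B$ are bounded, and for $|\alpha|\ge1$
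\[
\sup_{x,e}\int_{\bR}\sup_t|\partial_x^\alpha B(t,x+re)\,e|\,dr<\infty .
\]

The assumptions are gauge invariant. When $A=0$ we have $G=bI+V''$, so \eqref{2.5} says that $V$ has all derivatives of order at least two bounded by multiples of its Laplacian plus a constant. Nothing is required of the ratio between the eigenvalues of $G$.

\begin{thm}\label{main}
Under Assumptions 2.1--2.3, \eqref{2.3} holds with $\rho^*$ and $K$ independent of $\hbar$. For fixed $\hbar$ and $|\Delta|\le\rho^*$ the following hold.

\noindent(1) The limit \eqref{2.2} exists in $L^2$ and equals $\cC(\tau_n,\tau_{n-1})\cdots\cC(\tau_1,\tau_0)f$. In particular it does not depend on $\chi$, and $\|\kd(t,0)\|\le e^{Kt}$.

\noindent(2) For $f\in L^2$, equation \eqref{1.2} has exactly one solution $U(t)f$ in $C([0,T];L^2)$ with initial value $f$, and $\|U(t)f\|=\|f\|$.

\noindent(3) For $f\in L^2$, $\kd(t,0)f\to U(t)f$ in $L^2$ as $|\Delta|\to0$, uniformly in $t\in[0,T]$.

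\noindent(4) Replacing $(V,A)$ by $(V-\partial_t\psi,A+\partial_x\psi)$, with $\psi$ real and $C^1$, replaces $\kd(t,0)$ by $e^{i\psi(t)/\hbar}\kd(t,0)e^{-i\psi(0)/\hbar}$.
\end{thm}

The next theorem shows that neither semiconvexity nor some control of the higher derivatives can be omitted.

\begin{thm}\label{neg}
Let $A=0$ and $V=V(x)$.

\noindent(1) If $\|\cC(\rho)\|$ is bounded uniformly in $0<\hbar\le1$ and $0<\rho\le\rho^*$ for some $\rho^*$, then $V$ is semiconvex. For polynomials the converse also holds.

\noindent(2) Let $V$ be a polynomial of degree $m\ge3$ whose leading form is not convex. Then for each fixed $\hbar$ we have $\|\cC(\rho)\|\to\infty$ as $\rho\to0$, and the scheme is not convergent.

\noindent(3) Let $d=\hbar=1$. There is a smooth convex $V$ with $\limsup_{\rho\to0}\|\cC(\rho)\|>1$, each of whose derivatives $V',V'',\dots$ is bounded by a multiple of a power of $\log(2+|x|)$.
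\end{thm}

\begin{cor}\label{form}
Fix $\hbar$. Let $A=0$ and let $V$ be the sum of a form $V_m$ of degree $m\ge3$ and a polynomial of degree at most two. Then stability, convergence and the convexity of $V_m$ are equivalent.
\end{cor}

We turn to magnetic fields outside Assumption 2.3.

\begin{thm}\label{sine}
Let $d=2$, $V=|x|^2$ and $A=(0,\sin x_1)$. For each fixed $\hbar$ we have $\|\cC(\rho)\|\to\infty$ as $\rho\to0$, and the scheme is not convergent.
\end{thm}

Put $J_k=\sum_j\partial_{x_j}B_{jk}$. For $0<\kappa\le1$, call $\Delta$ \emph{$\kappa$-uniform} if all its steps have length at least $\kappa|\Delta|$.

\begin{thm}\label{poly}
Fix $\hbar$. Let $(V,A)$ be given by \eqref{1.3}, where $V_0$ is any form of degree $2l+2$ with $V_0''(x)>0$ for $x\ne0$.

\noindent(1) The scheme is stable if and only if $J\equiv0$. In that case all conclusions of Theorem \ref{main} hold.

\noindent(2) Let $J$ be arbitrary and fix $\kappa$. For sufficiently fine $\kappa$-uniform partitions, (1)--(4) of Theorem \ref{main} hold, with $e^{Kt}$ replaced by a constant.
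\end{thm}

\begin{rem}
The potential of Theorem \ref{sine} satisfies Assumptions 2.1 and 2.2 of \cite{I20} with $M_*=0$ and the alternative (2.12). The potential $V=|x|^6$, $A=(0,x_1^2)$ is a case of Example 3.1 there and has $J=(0,2)$. So both contradict Theorem 2.1 of \cite{I20}.

The gap is the identity (5.13) of that paper. Up to sign, its left side is the magnetic flux through the triangle with vertices $x,y,z$. For constant $B$ it equals $(x-y)\cdot B(z-x)/2$, which need not vanish. The identity is not used under the first alternative.
\end{rem}

\begin{rem}
We do not know whether the scheme is convergent for every semiconvex polynomial, for the potential in Theorem \ref{neg}(3), or for \eqref{1.3} with $J\not\equiv0$ and unrestricted partitions. Our divergence statements concern arbitrary partitions and arbitrary $L^2$ data, as in \cite{I20}. They do not exclude convergence for special partitions or special data.
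\end{rem}

\section{Examples}
\begin{exmp}
Suppose Assumptions 2.1 and 2.2 of \cite{I20} with the alternative (2.10)--(2.11). Take $\Phi=V+C$. Then $\Phi\ge c\jb x^{2M_*+2}$ and $E+\partial_x\Phi=-\partial_tA$, so (2.4) and (2.6) there give our Assumption 2.1. By (2.7) and (2.8) there, $G\ge c\jb x^{2M_*}I$ for large $b$, and $|\partial^\alpha_xE|\le C_\alpha\jb x^{2M_*}$ for $|\alpha|\ge1$. This gives our Assumption 2.2 with $P=0$. Finally, (2.10) there reads $|\partial_x^\alpha B|\le C_\alpha\jb x^{-1-\delta_\alpha}$ for $|\alpha|\ge1$, with $\delta_\alpha>0$, and implies our Assumption 2.3.
\end{exmp}

Let $\cV$ be the class of smooth functions $V(x)$, in any dimension, for which $E=-\partial_xV$ satisfies Assumption 2.2. If $V\in\cV$ and $A$ is time-independent, then $V\ge-C\jb x^2$, and Assumption 2.1 holds with $\Phi=V+C'\jb x^2$.

\begin{pro}\label{class}
The class $\cV$ is closed under sums and under composition with surjective affine maps. It contains:

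\noindent(a) every smooth $F$ for which there are $b$ and a function $\omega(x)\ge1$ with $F''+bI\ge\omega I$ and $|\partial^\alpha F|\le C_\alpha\omega$ for $|\alpha|\ge2$;

\noindent(b) every semiconvex polynomial of degree at most four;

\noindent(c) every semiconvex polynomial whose leading form vanishes only at $0$;

\noindent(d) every convex form.
\end{pro}
\begin{proof}
For sums, add the data $b$, $P$, $G_1$. For $F(Lx+x_0)$, use $P(Lx+x_0)$ and ${}^tLG_1L+b'I-b\,{}^tLL$ with $b'$ large. Condition \eqref{2.5} persists because $\tr({}^tLGL)\ge c\tr G$ when $L$ is surjective. In (a), take $P=0$.

For a semiconvex polynomial take $P=V+C|x|^2$ and $G_1=I$, so that only \eqref{2.5} has to be checked. In (b), $g=P''e\cdot e$ is a nonnegative polynomial of degree at most two with bounded coefficients. Hence $|\partial g|^2\le Cg$, and \eqref{2.5} follows by polarization. In (c) we may assume that the degree is $m\ge3$. The leading form $V_m$ is convex, hence positive away from $0$. Euler's identity $V_m''x\cdot x=m(m-1)V_m$ gives $\tr V_m''\ge c|x|^{m-2}$, and \eqref{2.5} follows.

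In (d), let $m\ge3$. Then $V_m\ge0$, and its zero set $Z$ is a linear subspace. For $z\in Z$, convexity gives $0\le V_m(x+rz)\le V_m(2x)/2$, so this polynomial in $r$ is constant. Thus $V_m$ factors through $\bR^d/Z$, where (c) applies.
\end{proof}

Corollary \ref{form} follows from this proposition and Theorems \ref{main} and \ref{neg}(2).

\begin{exmp}
In one variable, (a) holds for $e^r$, $\cosh r$, $(1-e^{-r})^2$ and all polynomials bounded below. So Theorem \ref{main} applies to
\[
V(x)=\sum_jF_j(x_j)+\sum_{j<k}F_{jk}(x_j-x_k)
\]
with any such functions. This includes the Toda and Fermi--Pasta--Ulam chains and lattice $\varphi^4$ models. More generally, the $x_j$ may be particles in $\bR^3$ with $F_j,F_{jk}\in\cV$, each in a static magnetic field satisfying Assumption 2.3. In \cite[(2.26)]{I20} the interactions must have bounded second derivatives.
\end{exmp}

\begin{exmp}
For $V=x_1^4+x_2^4+\lambda x_1^2x_2^2$ we have
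\[
\det V''=24\lambda(x_1^4+x_2^4)+(144-12\lambda^2)x_1^2x_2^2 .
\]
So $V$ is convex, and the scheme is convergent, exactly when $0\le\lambda\le6$. The scheme is not convergent for $V=x_1^2x_2^2$ either, although Trotter's formula converges for it.
\end{exmp}

\section{An estimate for oscillatory integral operators}
Let $0<h\le1$ and let $\phi$ be real and smooth on $\bR^{2d}$. Put $M=-(\partial_{x_j}\partial_{y_k}\phi)_{j,k}$, $\Lambda=\tr M$ and
\[
\cT[a]f(x)=(2\pi h)^{-d/2}\int e^{i\phi(x,y)/h}a(x,y)f(y)\,dy .
\]
We consider three conditions.
\begin{itemize}
\item[(P1)] $Me\cdot e\ge1/2$.
\item[(P2)] For all $r>0$ and $e$, the function $p(x,y)=\int_0^1M(x+\sigma re,y)e\cdot e\,d\sigma$ satisfies $|(e\cdot\partial_y)^kp|\le C_k(1+r^{-1})^kp$. The same holds with the roles of $x$ and $y$ exchanged.
\item[(P3)] $|\partial^\alpha M|\le C_\alpha\Lambda$ for all $|\alpha|\ge0$.
\end{itemize}
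They are invariant under transposition of the kernel. Note that
\begin{equation}\label{4.1}
\det M\ge\det\Sym M\quad\text{if }\Sym M>0,
\end{equation}
because $\det(I+N)\ge1$ for real antisymmetric $N$.

\begin{thm}\label{osc}
Let $a$ be bounded with all its derivatives. Under (P1) and (P2) we have $\|\cT[a]\|\le C$. If (P3) also holds, then for $h\le h_0$
\begin{equation}\label{4.2}
\|\cT[a]\|^2\le\max\Bigl\{1,\ \sup\frac{|a|^2}{\det M}\Bigr\}+Ch .
\end{equation}
Here $C$ and $h_0>0$ depend only on $d$, the constants in the conditions, and the bounds for $a$ and its derivatives.
\end{thm}

We assume (P1) and (P2) for the rest of this section.

\begin{lem}\label{ibp}
Let $g$ be supported in a ball of radius $C\sqrt h$, with $|\partial^\alpha g|\le C_\alpha h^{-|\alpha|/2}$. Then for every $N$
\[
\Bigl|\int e^{i(\phi(x,y)-\phi(x',y))/h}g(y)\,dy\Bigr|\le C_Nh^{d/2}\jb{h^{-1/2}(x-x')}^{-N}.
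\]
\end{lem}
\begin{proof}
Write $x-x'=re$. We may assume $r\ge\sqrt h$. Then
\[
e\cdot\partial_y\{\phi(x,y)-\phi(x',y)\}=-r\,p(x',y),
\]
and $|(e\cdot\partial_y)^k(1/p)|\le C_kh^{-k/2}$ by (P1) and (P2). Integrate by parts $N$ times in the direction $e$. Each step gains a factor $C\sqrt h/r$.
\end{proof}

Choose a real $\beta\in C_0^\infty(\bR^d)$ with $\sum_{\mu\in\mathbb Z^d}\beta(x-\mu)^2=1$. Put $\beta_\mu(x)=\beta(h^{-1/2}x-\mu)$ and $\cT_{\mu\nu}=\beta_\mu\cT[a]\beta_\nu$.

\begin{lem}\label{block}
We have $\|\cT[a]\|\le C\sup_{\mu,\nu}\|\cT_{\mu\nu}\|^{1/2}\le C'$. The operator $\cK=\cT[a]^*\cT[a]$ satisfies $\|\beta_\nu\cK\beta_{\nu'}\|\le C_N\jb{\nu-\nu'}^{-N}$ for every $N$.
\end{lem}
\begin{proof}
The product $\cT_{\mu\nu}\cT_{\mu'\nu'}^*$ vanishes unless $|\nu-\nu'|\le C$. By Lemma \ref{ibp} its kernel is $O(h^{-d/2}\jb{\mu-\mu'}^{-N})$, and it is supported in a product of two sets of measure $O(h^{d/2})$. Taking Hilbert--Schmidt norms, and then exchanging $x$ and $y$, we get
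\begin{equation}\label{4.3}
\|\cT_{\mu\nu}\cT_{\mu'\nu'}^*\|+\|\cT_{\mu\nu}^*\cT_{\mu'\nu'}\|\le C_N\jb{\mu-\mu'}^{-N}\jb{\nu-\nu'}^{-N}.
\end{equation}
In particular $\vartheta=\sup\|\cT_{\mu\nu}\|\le C$. The terms of $\cT[a]=\sum\beta_\mu\cT_{\mu\nu}\beta_\nu$ satisfy \eqref{4.3} by the same proof, and their products also have norm at most $\vartheta^2$. The geometric mean of these two bounds and Theorem 1.A give $\|\cT[a]\|\le C\vartheta^{1/2}$.

Next, $\beta_\nu\cK\beta_{\nu'}=\sum_\mu X_\mu$ with $X_\mu=\cT_{\mu\nu}^*\cT_{\mu\nu'}$. By \eqref{4.3}, the norms of $X_\mu^*X_{\mu'}$ and $X_\mu X_{\mu'}^*$ are bounded both by $C_N\jb{\nu-\nu'}^{-N}$ and by $C_N\jb{\mu-\mu'}^{-N}$. Take the geometric mean and apply Theorem 1.A again.
\end{proof}

\begin{lem}\label{far}
Under (P3), $\|\cT[a]\|\le C(\inf_{\supp a}\Lambda)^{-1/4}$ for $h\le h_0$.
\end{lem}
\begin{proof}
Suppose $\cT_{\mu\nu}\ne0$, and let $\Lambda_*$ be the value of $\Lambda$ at a point of the support of its kernel. Some diagonal entry $M_{jj}$ is at least $\Lambda_*/d$ at that point. By (P3), for small $h$ we have $M_{jj}\ge\Lambda_*/(2d)$ and $|\partial^\alpha M|\le C_\alpha\Lambda_*$ on a cube of side $C\sqrt h$ containing that support.

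Freeze all variables except $x_j$ and $y_j$, and let $\cT'$ be the resulting one-dimensional operator, normalized by $h^{-1/2}$. Two integrations by parts in $y_j$ bound the kernel of $\cT'\cT'^*$ by $Ch^{-1/2}\jb{\Lambda_*h^{-1/2}(x_j-x_j')}^{-2}$. Schur's test gives $\|\cT'\|\le C\Lambda_*^{-1/2}$.

The frozen $x$ and $y$ variables each range over a set of measure $O(h^{(d-1)/2})$. This compensates the remaining factor $h^{-(d-1)/2}$, so $\|\cT_{\mu\nu}\|\le C\Lambda_*^{-1/2}$. Now use Lemma \ref{block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
Only \eqref{4.2} remains. We first localize to cubes of fixed size. Put $\eta_j(y)=\beta(y-j)$ for $j\in\mathbb Z^d$. The IMS formula is
\[
\cK=\sum_j\eta_j\cK\eta_j+\tfrac12Z,\qquad Z=\sum_j[\eta_j,[\eta_j,\cK]].
\]
Only a bounded number of indices $j$ contribute to $\beta_\nu Z\beta_{\nu'}$. In the commutators we may replace $\eta_j$ by $\eta_j-\eta_j(\sqrt h\,\nu)$, which is $O(\sqrt h\jb{\nu-\nu'})$ on the supports of $\beta_\nu$ and $\beta_{\nu'}$. By Lemma \ref{block},
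\[
\|\beta_\nu Z\beta_{\nu'}\|\le C_Nh\jb{\nu-\nu'}^{2-N},
\]
and Schur's test gives $\|Z\|\le Ch$. Choose $\eta\in C_0^\infty$ with $0\le\eta\le1$ and $\eta=1$ on $\supp\beta$. Since $\sum\|\eta_jf\|^2=\|f\|^2$, we obtain
\[
\|\cT[a]\|^2\le\sup_j\|\cT[a\,\eta(y-j)]\|^2+Ch .
\]
Apply the same argument to the transposes of the operators on the right. It then suffices to prove \eqref{4.2} when $a$ is supported in a cube $Q$ of fixed size.

By (P3), $\Lambda$ varies on $Q$ by at most a constant factor. If $\inf_Q\Lambda$ exceeds a suitable constant, then $\|\cT[a]\|\le1$ by Lemma \ref{far}. Otherwise $M$ and its derivatives are bounded on $Q$ by constants.

In the latter case let $(x_0,y_0)$ be the centre of $Q$, and replace $\phi$ by
\begin{equation}\label{4.4}
\phi(x,y)-\phi(x,y_0)-\phi(x_0,y)+\phi(x_0,y_0).
\end{equation}
This changes neither $M$ nor the operator norm, and it makes all derivatives of the phase bounded on $Q$. Write
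\[
\phi(x,y')-\phi(x,y)=(y-y')\cdot\xi,\qquad
\xi=-\int_0^1(\partial_y\phi)(x,y'+\sigma(y-y'))\,d\sigma .
\]
The Jacobian matrix of $x\mapsto\xi$ is the transpose of $\overline M=\int_0^1M(x,y'+\sigma(y-y'))d\sigma$. By (P1) this map is strongly monotone, hence a diffeomorphism of $\bR^d$. After this change of variables, $\cK$ is the operator of Theorem 1.B with
\[
q(y,\xi,y')=\overline{a(x,y)}\,a(x,y')/\det\overline M .
\]
All derivatives of $q$ are uniformly bounded, and $q(y,\xi,y)=|a|^2/\det M$. Theorem 1.B gives \eqref{4.2}.
\end{proof}

\section{Stability of $\cC(t,s)$}
We have $\cC(t,s)=i^{-d/2}\cT[1]$ with $\phi=\rho S$ and $h=\hbar\rho$. For a function $F(t,x)$ put
\[
\widetilde F(x,y)=\int_0^1\theta(1-\theta)F(\tau(\theta),q(\theta))\,d\theta .
\]

\begin{lem}\label{hess}
For $\phi=\rho S$ we have $M=I-\rho^2\widetilde{\partial_xE}+\rho\cB$, where
\[
\cB_{jk}=\int_0^1\theta B_{jk}(\tau(\theta),q(\theta))\,d\theta-\sum_i\widetilde{\partial_{x_k}B_{ji}}\,(x_i-y_i).
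\]
In particular $\tr\cB=-\widetilde J\cdot(x-y)$.
\end{lem}
\begin{proof}
Differentiate \eqref{2.1} in $x$ and integrate the term $\int A\,d\theta$ by parts in $\theta$. By \eqref{1.1},
\[
\partial_xS=\frac{x-y}\rho+A(t,x)+\int_0^1\theta\bigl\{\rho E+B(x-y)\bigr\}(\tau(\theta),q(\theta))\,d\theta .
\]
Now apply $-\rho\,\partial_y$.
\end{proof}

\begin{pro}\label{stab}
Under Assumptions 2.2 and 2.3 there is $\rho^*>0$ such that (P1)--(P3) and \eqref{2.3} hold for $\rho\le\rho^*$, with constants independent of $s$, $t$ and $\hbar$. Conditions (P1) and (P2) hold even without \eqref{2.5}.
\end{pro}
\begin{proof}
By Assumption 2.3, $\cB$ is bounded with all its derivatives. Hence
\begin{equation}\label{5.1}
Me\cdot e=1+\rho^2\widetilde{P''}e\cdot e+\rho^2\widetilde{G_1}e\cdot e+\rho\,r_e,
\end{equation}
where $r_e$ is uniformly bounded with all its derivatives. So $\Sym M\ge(1-C\rho)I$, which gives (P1) for small $\rho$. Also $\Lambda\ge(1+\rho^2\tr\widetilde G)/2$, and (P3) follows from \eqref{2.5}.

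For (P2), insert \eqref{5.1} into the definition of $p$. The derivatives $(e\cdot\partial_y)^k$ of the last two terms are $O(p)$, by \eqref{2.4} and (P1). For the polynomial term put
\[
F(\theta,w)=P''(q(\theta)+wre)e\cdot e .
\]
This is a nonnegative polynomial in $(\theta,w)$ of degree at most $\deg P$. Its contribution to $p(x,y+ue)$ is
\[
\rho^2\int_0^1\!\!\int_0^1\theta(1-\theta)F\bigl(\theta,\theta\sigma+(1-\theta)u/r\bigr)\,d\theta\,d\sigma .
\]
The $k$-th derivative at $u=0$ is $\rho^2r^{-k}$ times a fixed linear functional of $F$. The expression $\iint\theta(1-\theta)|F(\theta,\theta\sigma)|\,d\theta\,d\sigma$ is a norm on this finite-dimensional space of polynomials, so it dominates that functional. Since $F\ge0$, the derivative is at most $C_kr^{-k}p(x,y)$. The second half of (P2) follows on replacing $\theta$ by $1-\theta$.

Finally $\det M\ge(1-C\rho)^d$ by \eqref{4.1}. As $h\le\rho$, Theorem \ref{osc} gives $\|\cC(t,s)\|^2\le1+C\rho$.
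\end{proof}

\section{Consistency of $\cC(t,s)$}
In this section and the next, $\hbar$ is fixed.

\begin{pro}\label{cons}
Suppose that $\phi=\rho S$ satisfies (P1) and (P2) uniformly for small $\rho$. Then
\[
\|\cC(t,s)g-g+i\hbar^{-1}\rho H(s)g\|\le C\rho^2,
\]
uniformly in $s$ and in $g$ belonging to a bounded subset of $C_0^\infty(\bR^d)$.
\end{pro}
\begin{proof}
Let the supports lie in $|y|\le R$, and put $\Gamma=S-|x-y|^2/(2\rho)$. For $|x|\le R+2$, the functions $g_x(y)=e^{i\Gamma(x,y)/\hbar}g(y)$ form a bounded subset of $C_0^\infty$. By the Fourier transform,
\[
\cC(t,s)g(x)=\bigl(e^{ih\nabla^2/2}g_x\bigr)(x)=g_x(x)+\tfrac{ih}2\nabla^2g_x(x)+O(\rho^2).
\]
At $y=x$ we have
\[
\Gamma=-\rho V+O(\rho^2),\quad \partial_y\Gamma=-A+O(\rho),\quad \nabla_y^2\Gamma=-\operatorname{div}A+O(\rho),
\]
with the potentials evaluated at $(s,x)$. Hence $\cC(t,s)g=g-i\hbar^{-1}\rho H(s)g+O(\rho^2)$ on $|x|\le R+2$.

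For $|x|>R+2$ write $g=\sum\beta_\nu^2g$, a sum of $O(h^{-d/2})$ nonzero terms, and put $x_\nu=\sqrt h\,\nu$. Since $\phi(x_\nu,y)/h=|x_\nu-y|^2/(2h)+\Gamma/\hbar$, the function $e^{i\phi(x_\nu,y)/h}\beta_\nu^2g$ satisfies the hypothesis of Lemma \ref{ibp}. That lemma, with $x'=x_\nu$, gives
\[
|\cC(t,s)g(x)|\le C_Nh^{(N-d)/2}|x|^{-N}.
\]
For large $N$ this is $O(\rho^2)$ in $L^2(|x|>R+2)$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Put $\mathcal L=i\hbar\partial_t-H(t)$. Let $\mathcal D$ be the space of $C^1$ functions of $t\in[0,T]$ with values in $C_0^\infty(\bR^d)$ and with a fixed compact support. By the symmetry of $H(t)$,
\begin{equation}\label{7.1}
\bigl|\,\|v(t)\|-\|v(0)\|\,\bigr|\le\hbar^{-1}T\sup_\tau\|\mathcal Lv(\tau)\|,\qquad v\in\mathcal D .
\end{equation}

\begin{lem}\label{appr}
Suppose Assumption 2.1. Given $t_0\in[0,T]$ and $f\in C_0^\infty$, for every large $R$ there is $v_R\in\mathcal D$ with $v_R(t_0)=f$ and $\sup_t\|\mathcal Lv_R(t)\|\le C/R$.
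\end{lem}
\begin{proof}
After the gauge transformation with $\psi=\int_0^t(V-\Phi)d\tau$, we may assume that $V=\Phi$. Then $V\ge1$ and $|\partial_tV|+|\partial_tA|^2\le CV$.

Take a real $\zeta\in C_0^\infty(\{|x|<2\})$ equal to $1$ on $|x|\le1$. Let $H_R$ be the Hamiltonian of $V_R=\zeta(x/R)^2V$ and $A_R=\zeta(x/R)A$. It differs from the free Hamiltonian by a symmetric first-order operator with smooth compactly supported coefficients. The usual Sobolev energy estimates therefore give a solution of $i\hbar\partial_tu=H_Ru$, $u(t_0)=f$, which is $C^1$ with values in every Sobolev space. It satisfies $\|u(t)\|=\|f\|$.

Put $\Pi=-i\hbar\partial_x-A_R$ and $\mathcal E=\frac12\|\Pi u\|^2+(V_Ru,u)$. Then
\[
\mathcal E'=((\partial_tV_R)u,u)-\operatorname{Re}((\partial_tA_R)u,\Pi u).
\]
Since $|\partial_tV_R|+|\partial_tA_R|^2\le CV_R$, we have $|\mathcal E'|\le C\mathcal E$ with $C$ independent of $R$. Hence $\|\Pi u\|\le C$ for all large $R$.

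Set $v_R=\zeta(2x/R)u$. On its support $H=H_R$, so $\mathcal Lv_R=-[H_R,\zeta(2x/R)]u$. This has norm at most $CR^{-1}(\|\Pi u\|+\|u\|)$.
\end{proof}

Take $t_0=0$. By \eqref{7.1}, the functions $v_R$ converge in $C([0,T];L^2)$ to a solution $U(t)f$ of \eqref{1.2} with $\|U(t)f\|=\|f\|$. By \eqref{7.1} again, $U(t)$ is linear, so it extends to $L^2$.

For uniqueness, let $u\in C([0,T];L^2)$ be a solution with $u(0)=0$. Testing it on $[0,t_0]$ against the functions $v_R$ with $v_R(t_0)=f$ gives $|(u(t_0),f)|\le C/R$. Hence $u=0$. This proves (2), using only Assumption 2.1.

\begin{pro}\label{lax}
Suppose Assumption 2.1 and the hypothesis of Proposition \ref{cons}. Consider a family of partitions for which all products $\cC(\tau_n,\tau_{n-1})\cdots\cC(\tau_{j+1},\tau_j)$ have norm at most $C_*$. Then $\kd(t,0)f\to U(t)f$ along this family as $|\Delta|\to0$, uniformly in $t$, for every $f\in L^2$.
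\end{pro}
\begin{proof}
Each factor is bounded by Theorem \ref{osc}, and $\chi(\epsilon\cdot)\to I$ strongly. So $\kd(t,0)$ is the product of the factors. By density we may take $f\in C_0^\infty$. Let $v_R$ be as above with $t_0=0$. For fixed $R$, Proposition \ref{cons} gives, uniformly in $s$,
\[
\cC(s+\rho,s)v_R(s)-v_R(s+\rho)=i\hbar^{-1}\rho\,\mathcal Lv_R(s)+o(\rho)\quad\text{in }L^2 .
\]
Summing over the steps,
\[
\limsup_{|\Delta|\to0}\ \sup_t\|\kd(t,0)f-v_R(t)\|\le C_*CT/(\hbar R).
\]
Now let $R\to\infty$.
\end{proof}

Assertions (1) and (3) follow from Propositions \ref{stab} and \ref{lax}. For (4), note that the gauge transformation adds $\psi(t,x)-\psi(s,y)$ to $S$. This completes the proof of Theorem \ref{main}.

\section{Proofs of Theorems \ref{neg} and \ref{sine}}
\begin{lem}\label{low}
Let $\phi$ be real and smooth, with $|\partial M|\le\gamma$ on the unit ball about $z_0\in\bR^{2d}$. Let $s_j$ be the singular values of $M(z_0)$. Let $0<\epsilon<1$, and let $\sigma_j\in[\epsilon,1/\epsilon]$ satisfy $\sigma_j\ge s_j$. Then
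\[
\|\cT[1]\|\ge\prod_j\sigma_j^{-1/2}-C_\epsilon(\gamma\sqrt h+h^2).
\]
In particular, $\|\cT[1]\|\to\infty$ along any family with $h\to0$, with $\gamma$ and $M(z_0)$ bounded, and with $\det M(z_0)\to0$.
\end{lem}
\begin{proof}
Use \eqref{4.4} at $z_0$, make separate orthogonal changes of variables in $x$ and $y$, and rescale by $\sqrt h$. The kernel becomes
\[
(2\pi)^{-d/2}\exp\Bigl(-i\sum s_ju_jv_j+iR(u,v)\Bigr),
\]
where $R$ is real and $|R|\le C\gamma\sqrt h\,|(u,v)|^3$ for $|(u,v)|\le h^{-1/2}$.

Test on both sides with the normalized multiple of $\exp(-\sum\sigma_ju_j^2/2)$. Dropping $R$ causes an error of at most $C_\epsilon(\gamma\sqrt h+h^2)$. The remaining Gaussian integral is
\[
\prod_j\Bigl(\frac{2\sigma_j}{\sigma_j^2+s_j^2}\Bigr)^{1/2}\ge\prod_j\sigma_j^{-1/2}.
\]
For the last assertion take $\sigma_j=s_j+\epsilon$, pass to the limit along the family, and then let $\epsilon\to0$.
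\end{proof}

\begin{lem}\label{bs}
For time-independent potentials, convergence of the scheme implies $\limsup_{\rho\to0}\|\cC(\rho)\|<\infty$.
\end{lem}
\begin{proof}
Otherwise there are $\rho_k\to0$ and unit vectors $f_k$ with $\|\cC(\rho_k)f_k\|>k$. Apply convergence at time $T-\rho_k$ to the vector $\cC(\rho_k)f_k$. We obtain a partition $\Delta_k$ of $[0,T]$, with first step and mesh equal to $\rho_k$, such that $\|K_{\Delta_k}(T,0)f_k\|>k$. This contradicts the uniform boundedness principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
(1) By Lemma \ref{hess}, $M(x,x)=I+\rho^2V''(x)/6$. If $V''$ is not bounded below, this matrix is singular for some $x$ and some $\rho\le\rho^*$. Fix them and let $\hbar\to0$. Lemma \ref{low} gives $\|\cC(\rho)\|\to\infty$.

Conversely, a semiconvex polynomial satisfies \eqref{2.4} with $P=V+C|x|^2$ and $G_1=I$. So (P1) and (P2) hold by Proposition \ref{stab}, and the first part of Theorem \ref{osc} applies.

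(2) Let $V_m$ be the leading form. By homogeneity there is $z$ such that $V_m''(z)$ has the eigenvalue $-6$. Dilate by $L=\rho^{-2/(m-2)}$. Then $\cC(\rho)$ is unitarily equivalent to $i^{-d/2}\cT[1]$ with $h=\hbar\rho L^{-2}$ and
\[
\phi=\tfrac12|x-y|^2-\int_0^1L^{-m}V(Lq(\theta))\,d\theta .
\]
As $\rho\to0$, we have $h\to0$ and $L^{-m}V(L\,\cdot)\to V_m$ coefficientwise. So $M(z,z)$ tends to the singular matrix $I+V_m''(z)/6$. Apply Lemmas \ref{low} and \ref{bs}.

(3) First take $\rho=1$ and the potential $w(x)=\epsilon e^{kx}$. Let $D=-i\,d/dx$ and $U_0=e^{-iD^2/2}$. Let $f$ be the normalized real Gaussian with mean $0$ and $\int x^2f^2dx=\sigma^2$. Expanding the kernel in $\epsilon$, which is justified by the Gaussian decay of $f$ and $U_0f$, we get
\[
(\cC(1)f,U_0f)=1-i\epsilon\int_0^1\bigl(e^{k\theta x}U_0e^{k(1-\theta)x}f,U_0f\bigr)d\theta+O(\epsilon^2).
\]
On Gaussians,
\[
U_0^{-1}e^{k\theta x}U_0\,e^{k(1-\theta)x}=e^{-ik^2\theta(1-\theta)/2}e^{k(x+\theta D)} .
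\]
Also $(e^{k(x+\theta D)}f,f)=\exp\{k^2\sigma^2/2+k^2\theta^2/(8\sigma^2)\}$. With $\lambda=k^2/2$, it follows that
\[
\operatorname{Re}(\cC(1)f,U_0f)=1-\epsilon e^{\lambda\sigma^2}\int_0^1e^{\lambda\theta^2/(4\sigma^2)}\sin(\lambda\theta(1-\theta))\,d\theta+O(\epsilon^2).
\]
By stationary phase,
\[
\int_0^1\sin(\lambda\theta(1-\theta))\,d\theta=\sqrt{\pi/\lambda}\,\sin\frac{\lambda-\pi}4+O(\lambda^{-1}),
\]
which is negative for suitable large $\lambda$. Fix such a $\lambda$, then a large $\sigma$, then a small $\epsilon>0$. The real part above then exceeds $1$. Truncating $f$ and $U_0f$, we find a bounded interval $\Omega$ and $c>0$ such that the compression of $\cC(1)$ to $L^2(\Omega)$ has norm at least $1+c$.

Choose $0\le\omega\in C_0^\infty(\bR)$ equal to $w''$ on $\Omega$. Let $V$ satisfy
\[
V''(x)=\sum_{j\ge j_0}j^2\,\omega\bigl(\sqrt j\,(x-2^j)\bigr),
\]
with $j_0$ so large that the supports are disjoint. Then $V$ is convex and has the stated growth. On $2^j+j^{-1/2}\Omega$ it differs from $jw(\sqrt j(x-2^j))$ by an affine function. An affine function only multiplies the kernel by unimodular functions of $x$ and of $y$. By scaling, $\|\cC(1/j)\|\ge1+c$ for all $j\ge j_0$.
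\end{proof}

\begin{proof}[Proof of Theorem \ref{sine}]
Here $B_{12}=\cos x_1$. At the point $z_0$ given by $x=(\pi/2,L)$ and $y=(\pi/2,0)$, Lemma \ref{hess} gives
\[
M(z_0)=\operatorname{diag}\bigl(1+\rho^2/3+\rho L/6,\ 1+\rho^2/3\bigr).
\]
This is singular for $L=-6(1+\rho^2/3)/\rho$. On the unit ball about $z_0$ we have $|\partial M|\le C\rho(1+|L|)\le C'$. Since $h=\hbar\rho\to0$, Lemmas \ref{low} and \ref{bs} apply.
\end{proof}

\section{Proof of Theorem \ref{poly}}
Assumption 2.1 holds with $\Phi=V+C$. If $l\le1$, then $J=0$ and Theorem \ref{main} applies with $P=0$. So let $l\ge2$, and write $X=(x,y)$. From \eqref{1.3} and Lemma \ref{hess},
\begin{gather*}
-\Sym\widetilde{\partial_xE}\ge(c|X|^{2l}-C)I,\qquad |\partial^\alpha\widetilde{\partial_xE}|\le C_\alpha\jb X^{2l},\\
|\partial^\alpha\cB|\le C_\alpha\jb X^{l-1},\qquad |\tr\cB|\le C|x-y|\jb X^{l-2}.
\end{gather*}
Put $\lambda=1+c\rho^2|X|^{2l}$. Then $\rho\jb X^{l-1}\le C\rho^{1/l}\lambda$. For small $\rho$ we therefore have $\Sym M\ge\lambda I/2$ and $|\partial^\alpha M|\le C_\alpha\lambda$, which imply (P1)--(P3).

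More precisely, $\Sym M\ge\lambda(I+Y)$, where $Y=\lambda^{-1}(\rho\Sym\cB-C\rho^2I)$ is small. We use \eqref{4.1} together with
\[
\log\det(I+Y)\ge\tr Y-C|Y|^2,\qquad \log\lambda\ge(\lambda-1)/\lambda .
\]
The term $\rho^2\jb X^{2l-2}$ coming from $|Y|^2$ is bounded by a small multiple of $\rho^2|X|^{2l}$ plus $C\rho^2$. Hence, with some $c_1>0$,
\begin{equation}\label{9.1}
\log\det M\ge\lambda^{-1}\bigl(c_1\rho^2|X|^{2l}-C\rho^2+\rho\tr\cB\bigr).
\end{equation}

\begin{proof}[Proof of (1)]
If $J\equiv0$, then $\tr\cB=0$ and $\log\det M\ge-C\rho^2$. Theorem \ref{osc} gives \eqref{2.3}, uniformly in $\hbar$, and \S7 gives the other conclusions.

Suppose instead that $J(s,\cdot)\not\equiv0$ for some $s<T$. Consider the polynomial
\[
F(x,y)=\int_0^1\theta(1-\theta)J(s,q(\theta))\cdot(x-y)\,d\theta .
\]
It is not zero, as one sees near the diagonal, and it is odd under the exchange of $x$ and $y$. So it is unbounded above. Fix $z_0$ and apply Lemma \ref{low} with $\sigma_j=s_j$ and $\gamma=O(\rho)$. Since $\det M(z_0)=1-\rho F(z_0)+O(\rho^2)$,
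\[
\|\cC(s+\rho,s)\|\ge1+\tfrac12\rho F(z_0)-O(\rho^{3/2}).
\]
As $F(z_0)$ can be arbitrarily large, \eqref{2.3} fails for every $K$.
\end{proof}

\begin{proof}[Proof of (2)]
Put $\delta=|\Delta|$ and $\epsilon=\delta^{1/l}$. Each step has length $\rho=\varrho\delta$ with $\kappa\le\varrho\le1$. We shall construct an operator $\cW_+$, the same for all steps, such that
\begin{equation}\label{9.2}
\|\cW_+\|+\|\cW_+^{-1}\|\le C,\qquad\|\cW_+\cC(t,s)\cW_+^{-1}\|\le1+C\delta .
\end{equation}
There are at most $T/(\kappa\delta)$ steps, so \eqref{9.2} bounds all partial products uniformly. Proposition \ref{lax} then finishes the proof.

\emph{Rescaling.} Dilate by $1/\epsilon$ and keep the names $x,y,X$ for the new variables. Then $\cC(t,s)$ becomes $i^{-d/2}\cT[1]$, with $h=\varrho h_1$, $h_1=\hbar\epsilon^{l+2}$, and
\[
\phi=\tfrac12|x-y|^2+\int_0^1\bigl\{\varrho\epsilon^{l+1}(x-y)\cdot A-\varrho^2\epsilon^{2l+2}V\bigr\}(\tau(\theta),q(\theta)/\epsilon)\,d\theta .
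\]
This is a polynomial of degree $2l+2$ with bounded coefficients. Its mixed Hessian is the previous one evaluated at $X/\epsilon$, so $\Sym M\ge c\jb X^{2l}I$. Thus (P1)--(P3) hold uniformly.

Put $R=|X|+\epsilon$. From \eqref{9.1} we get
\begin{equation}\label{9.3}
\log\det M\ge c_2R^{2l}-C\epsilon^{2l}-C\epsilon|x-y|R^{l-2}\qquad(|X|\le1).
\end{equation}
It also follows from \eqref{9.1} that, for each $r_0>0$ and all small $\epsilon$, $\log\det M\ge c(r_0)>0$ on $|X|\ge r_0$.

The Euler operator $x\cdot\partial_x+y\cdot\partial_y$ preserves the factor $x-y$ in the magnetic term of $\phi$. Since $\epsilon\le R$,
\begin{align}
x\cdot\partial_x\phi+y\cdot\partial_y\phi&\ge|x-y|^2-C\epsilon|x-y|R^l-CR^{2l+2}\notag\\
&\ge\tfrac12|x-y|^2-CR^{2l+2}.\label{9.4}
\end{align}

\emph{The weight.} Take a real $\zeta\in C_0^\infty(\bR^{2d})$ equal to $1$ near $0$, and a real $\zeta_1\in C_0^\infty(\bR^d)$ equal to $1$ near the $x$-projection of $\supp\zeta$. For a small $\gamma>0$ put
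\[
w(x,\xi)=e^{-\gamma\,x\cdot\xi\,\zeta(x,\xi)},\qquad
\cW_\pm=I+\zeta_1\,(w^{\pm1}-1)(x,h_1D_x)\,\zeta_1 .
\]
By the symbol calculus, $\cW_\pm$ are uniformly bounded and $\cW_+^{-1}=\cW_-+O(h_1)$. We claim that, in operator norm,
\begin{equation}\label{9.5}
\cW_+\cT[1]\cW_-=\cT[a]+O(h),\qquad
a=\frac{w(x,\partial_x\phi/\varrho)}{w(y,-\partial_y\phi/\varrho)} .
\end{equation}

To see this, let $g\in C_0^\infty(\bR^{2d})$, and let $a_1$ be bounded with all its derivatives. Then $g(x,hD_x)\zeta_1\cT[a_1]=\cT[a_2]$, where
\[
a_2=(2\pi h)^{-d}\iint e^{i\{(x-x')\cdot\xi+\phi(x',y)-\phi(x,y)\}/h}g(x,\xi)\zeta_1(x')a_1(x',y)\,dx'd\xi .
\]
For bounded $y$, a translation of $\xi$ reduces the phase to $(x-x')\cdot\xi$. Stationary phase then gives $a_2=g(x,\partial_x\phi)\zeta_1(x)a_1+O(h)$, with all derivatives.

For large $|y|$ and bounded $x'$, the lower bound on $\Sym M$ gives $|\partial_x\phi(x',y)|\ge c|y|^{2l+1}$, while all $x'$-derivatives of $\phi$ are $O(|y|^{2l+1})$. So $g(x,\partial_x\phi)=0$ there. Integration by parts in $x'$ shows that $a_2$ and its derivatives are $O(h^N|y|^{-N})$ for every $N$.

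By Theorem \ref{osc}, the remainder therefore has norm $O(h)$. The same argument applies to composition on the right, with $(y,-\partial_y\phi)$ in place of $(x,\partial_x\phi)$. This proves \eqref{9.5}. It also shows that $a-1$ stays in a bounded subset of $C_0^\infty$.

\emph{The amplitude.} Choose $r_0\le1$ so small that, for $|X|\le r_0$ and small $\epsilon$, both arguments of $w$ in \eqref{9.5} lie in $\{\zeta=1\}$. There
\[
\log a=-\gamma\varrho^{-1}(x\cdot\partial_x\phi+y\cdot\partial_y\phi).
\]
By \eqref{9.3} and \eqref{9.4}, if $\gamma$ is small enough,
\begin{align*}
\log\frac{a^2}{\det M}&\le-\gamma|x-y|^2+C\gamma R^{2l+2}-c_2R^{2l}+C\epsilon^{2l}+C\epsilon|x-y|R^{l-2}\\
&\le-\tfrac12c_2R^{2l}+C_\gamma\epsilon^2R^{2l-4}+C\epsilon^{2l}\ \le\ C_\gamma'\epsilon^l=C_\gamma'\delta .
\end{align*}
The last inequality is Young's inequality, and it is immediate when $l=2$.

On $|X|\ge r_0$ we have $|\log a|\le C\gamma$ and $\log\det M\ge c(r_0)$. So $a^2\le\det M$ there, once $\gamma$ is small. We fix $r_0$, then $\gamma$, and then take $\delta$ small. Since $h\le h_1\le\delta$, Theorem \ref{osc} and \eqref{9.5} give \eqref{9.2}.
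\end{proof}

\end{document}
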